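\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\widetilde{\tau}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Associated production of Higgs bosons with tau sleptons and the determination of the \emph{CP} violating phase at future $e^+e^-$ colliders}
\vskip 1cm
\textbf{ABSTRACT}
\end{center}

We ask whether the phase of the trilinear coupling $A_\tau$ can be measured when a neutral Higgs boson is produced with a stau pair in $e^+e^-$ collisions. For the lightest Higgs boson we derive a tree-level upper bound on the sensitivity of every analysis of the production momenta. It vanishes in the decoupling limit, contrary to an earlier proposal. For the heavy Higgs bosons we find an effect of order one which survives this limit. The stau pair selects a coherent mixture of $H$ and $A$, and the azimuthal distribution in its decay to $\tau^+\tau^-$ is shifted by twice the phase of the Higgs-stau coupling. In the double-pole approximation we give a parameter-free formula for this phase, valid for arbitrary mass splitting, width difference and \emph{CP} violating mixing of $H$ and $A$. Given $\tan\beta$ and the stau spectrum, the phase of $A_\tau$ follows in closed form up to a twofold ambiguity, which a second stau channel can remove.\\

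PACS numbers: 11.30.Er, 12.60.Jv, 14.80.Cp, 14.80.Ly

\newpage
\head{I. INTRODUCTION}

The soft breaking terms of the minimal supersymmetric standard model (MSSM) \cite{mssm} contain new sources of \emph{CP} violation. One of them is the phase $\varphi$ of the stau trilinear coupling $A_\tau$ relative to the Higgs mass parameter $\mu$. It is hard to obtain from the spectrum, because $A_\tau$ enters the stau mass matrix together with the usually much larger term $\mu\tan\beta$. It is therefore natural to look at processes in which a Higgs boson couples directly to the staus.

Higgs boson production with a sfermion pair has been calculated for stops \cite{stop}, also with \emph{CP} violation \cite{bae}, and for sleptons with real parameters \cite{datta}. Yang and Du \cite{yd} studied $e^+e^-\to h^0\st_1^+\st_1^-$ with complex $A_\tau$ in the decoupling regime, and concluded that this final state would determine $\varphi$.

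Several other methods have been proposed. Stau branching ratios depend on the phases \cite{bartl}, and stau cascade decays have asymmetries which also involve the neutralino sector \cite{dreiner}. Choi, Martyn and Zerwas \cite{cmz} obtained a real $A_\tau$ from decay rates in $e^+e^-\to HA$. Two works are closest to ours. Choi, Drees, Gaissmaier and Lee \cite{cdgl} showed how to measure the complex Higgs-stau couplings at a muon collider running on the Higgs resonances. They use polarized beams and take the Higgs mixing angles as known. Kanemura, Kubota and Yagyu \cite{kky} measured a Yukawa phase with the tau azimuthal distribution in heavy Higgs pair production, in a two-doublet model whose two heavy states are well separated in mass. Tau spin asymmetries from Higgs exchange have also been studied in stop decays \cite{ksl}.

In this paper we treat all three neutral Higgs bosons and obtain the following results. First, the lightest Higgs boson cannot determine $\varphi$ in the decoupling limit. Away from this limit, Eq.~(\ref{bound}) bounds the success of any statistical test. Second, the heavy Higgs bosons can determine it. Our main result, Eq.~(\ref{main}), gives the phase of their coupling to $\st_1^+\st_1^-$ in terms of three angular averages alone. It needs no beam polarization, no separation of $H$ from $A$, and no knowledge of their mass and width matrices. Last, the phase shift is not special to the resonance: for degenerate $H$ and $A$ and dominant trilinear coupling it holds on the whole Dalitz plot.

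The idea of tagging one member of a coherent pair by the decay of the other comes from neutral meson factories. So does the cancellation of first-order mixing effects in an antisymmetric state \cite{meson}. The tau spin analysis \cite{spin} and the matrix description of $H$--$A$ mixing \cite{mix} are also standard. We use tree-level vertices throughout, neglect the electron mass and assume that lepton flavor is conserved.

Section II contains the couplings and the production amplitude. The results on the phase are derived in Sec.~III, and their size is estimated in Sec.~IV. We conclude in Sec.~V.

\head{II. MASSES, COUPLINGS AND CROSS SECTION}

We first write the stau couplings in a form which shows the physical phase, and then derive the amplitude for any neutral Higgs boson.

\head{A. Tau slepton masses and couplings}

We expand the neutral Higgs fields $\phi_d=H_d^{0*}$ and $\phi_u=H_u^0$ as
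\begin{equation}
\begin{aligned}
\cos\beta\,\phi_d+\sin\beta\,\phi_u&=(v+h+iG^0)/\sqrt2\,,\\
\sin\beta\,\phi_d-\cos\beta\,\phi_u&=(H+iA)/\sqrt2\,.
\end{aligned}
\end{equation}
In the convention of Ref.~\cite{yd} for $A_\tau$ and $\mu$, the physical phase is $\varphi=\arg(A_\tau\mu^*)$. The Higgs-stau potential is
\begin{equation}
\begin{aligned}
V={}&\big[y(A_\tau\phi_d+\mu\phi_u)\,\st_L^*\st_R+{\rm h.c.}\big]+y^2|\phi_d|^2\,\st^\dagger\st\\
&+\frac{2m_Z^2}{v^2}\big(|\phi_d|^2-|\phi_u|^2\big)\,\st^\dagger D\,\st\,,
\end{aligned}
\end{equation}
where $\st=(\st_L,\st_R)^T$, $y=\sqrt2m_\tau/(v\cos\beta)$ and $D={\rm diag}(s_W^2-\frac12,\,-s_W^2)$. We define
\begin{equation}\label{XY}
X=A_\tau+\mu\tan\beta\,,\quad Y=A_\tau\tan\beta-\mu\,,\quad
\chi=\arg(YX^*)\,,\quad w=\frac{m_\tau|Y|}{v}\,.
\end{equation}
Since ${\rm Im}(YX^*)={\rm Im}(A_\tau\mu^*)/\cos^2\beta$, the angle $\chi$ measures the \emph{CP} violation. For $|\mu|\cot\beta\ll|A_\tau|\ll|\mu|\tan\beta$ one has $\chi\simeq\varphi$.

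We absorb the phase of $X$ into $\st_R$, which makes the mass matrix real. Its eigenstates have masses $m_1<m_2$, with
\begin{equation}\label{theta}
\begin{gathered}
\st_L=\cos\theta\,\st_1+\sin\theta\,\st_2\,,\qquad \st_R=-\sin\theta\,\st_1+\cos\theta\,\st_2\,,\\
2m_\tau|X|=(m_2^2-m_1^2)\sin2\theta\,.
\end{gathered}
\end{equation}
We assume $X\neq0$. Matrix indices $i,j=1,2$ refer to these eigenstates. Let $N$ be the matrix with $\st^\dagger N\st=\st_L^*\st_R$, so that $N_{22}=-N_{11}=\sin\theta\cos\theta$, $N_{12}=\cos^2\theta$ and $N_{21}=-\sin^2\theta$. We need the following couplings.

\noindent(a). The Higgs-stau couplings are $V\supset\sum_{a=h,H,A}a\,\st^\dagger G^a\st$, with
\begin{align}
G^h&=\frac2v\big(m_\tau^2+m_Z^2\cos2\beta\,D\big)+\frac{m_\tau|X|}{v}\,(N+N^T)\,,\label{Gh}\\
G_-&\equiv G^H-iG^A=Q+2we^{i\chi}N\,,\qquad G_+\equiv G^H+iG^A=G_-^\dagger\,.\label{Gpm}
\end{align}
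The real matrix $Q=\frac2v(m_\tau^2\tan\beta+m_Z^2\sin2\beta\,D)$ comes from the quartic terms. The two heavy Higgs couplings to $\st_1^+\st_1^-$ form one complex number,
\begin{equation}\label{c}
c\equiv(G_-)_{11}=Q_{11}-w\sin2\theta\,e^{i\chi}\equiv-|c|\,e^{i\xi}\,.
\end{equation}
If $Q_{11}$ is negligible, then $\xi=\chi$.

\noindent(b). The heavy Higgs fields couple to taus through
\begin{equation}\label{yuk}
\mathcal L=-\frac{m_\tau\tan\beta}{v}\,\overline\tau\,(H+i\gamma_5A)\,\tau\,.
\end{equation}

\noindent(c). The stau charge matrix for the $Z$ boson is $Z={\rm diag}(z_L,z_R)$ in the chiral basis, with $z_L=s_W^2-\frac12$ and $z_R=s_W^2$. The field $H+iA$ has $Z$ charge $-\frac12$. The $hZZ$ interaction is $(m_Z^2/v)hZ_\mu Z^\mu$.

The Higgs mass eigenstates are $H_n=\sum_aO_{na}\,a$, with masses $M_n$ and an orthogonal matrix $O$ which may violate \emph{CP}. We write $G^n=\sum_aO_{na}G^a$. The lightest state is $H_1=h^0$, and its distance from the decoupling limit is
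\begin{equation}
\epsilon=\big(O_{1H}^2+O_{1A}^2\big)^{1/2}\,.
\end{equation}
Without \emph{CP} violating mixing, $\epsilon=|\cos(\beta-\alpha)|$.

\head{B. $e^+e^-\to H_n\st_1^+\st_1^-$ production}

Let $p_1$, $p_2$ and $k$ be the momenta of $\st_1^-$, $\st_1^+$ and $H_n$. We put $s_i=(p_i+k)^2$ and $P=p_1+p_2$. For an electron of chirality $\lambda=L,R$, photon and $Z$ exchange combine into the real symmetric matrix
\begin{equation}
T=1+\zeta_\lambda Z\,,\qquad \zeta_\lambda=\frac{z_\lambda}{s_W^2c_W^2}\,\frac{s}{s-m_Z^2}\,,\qquad T_{12}=-\frac{\zeta_\lambda}{4}\sin2\theta\,.
\end{equation}
The electron current is $\sqrt{2s}\,e_\lambda^\mu$, where $e_\lambda$ is a circular polarization vector transverse to the beam. We write the amplitude as $(4\pi\alpha_{\rm em}/s)\sqrt{2s}\;e_\lambda\cdot J$. Terms in $J$ proportional to the total momentum $P+k$ may be dropped.

With this normalization the stau pair vertex is $T$ times the difference of the antiparticle and particle momenta. This difference becomes $2p_2$ when the Higgs boson is emitted from the $\st^-$ line, and $-2p_1$ when it is emitted from the $\st^+$ line. The vertex for creating $H(k)A(P)$ is $-\frac i2\zeta_\lambda(P-k)$, which becomes $i\zeta_\lambda k$. It has the opposite sign for $A(k)H(P)$. Adding Higgsstrahlung, we obtain
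\begin{equation}\label{J}
\begin{aligned}
J={}&2p_2\sum_j\frac{G^n_{1j}T_{j1}}{s_1-m_j^2}-2p_1\sum_j\frac{T_{1j}G^n_{j1}}{s_2-m_j^2}
+(p_2-p_1)\,\frac{2m_Z^2}{v}\,\frac{O_{nh}\zeta_\lambda Z_{11}}{P^2-m_Z^2}\\
&+i\zeta_\lambda k\sum_l\frac{(O_{nH}O_{lA}-O_{nA}O_{lH})\,G^l_{11}}{P^2-M_l^2}\,.
\end{aligned}
\end{equation}
The longitudinal part of the second $Z$ propagator does not contribute, because $P\cdot(p_2-p_1)=0$. In any propagator that can resonate, $m^2$ stands for $m^2-im\Gamma$.

The average of $|e_\lambda\cdot J|^2$ over the orientation of the event is $|\mathbf J|^2/3$, where $\mathbf J$ is the spatial part of $J$ in the c.m. frame. The phase space element is $dE_1dE_2/(32\pi^3)$. Hence
\begin{equation}\label{dalitz}
\frac{d\sigma_\lambda}{dE_1dE_2}=\frac{\alpha_{\rm em}^2}{6\pi s^2}\,|\mathbf J|^2\,,\qquad \sigma=f_L\sigma_L+f_R\sigma_R\,.
\end{equation}
Here $f_\lambda$ is the fraction of collisions with the required helicities. For unpolarized beams $f_L=f_R=\frac14$.

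As a check, keep only photon exchange. With $x_i=2E_i/\sqrt s$, $r_1=m_1^2/s$ and $r_h=M_n^2/s$, the unpolarized density is
\begin{equation}
\frac{d\sigma}{dx_1dx_2}=\frac{\alpha_{\rm em}^2(G^n_{11})^2}{48\pi s^2}
\left[\frac{2x_1-1-4r_1}{(1-x_1)^2}+\frac{x_1+x_2-1+2r_h-4r_1}{(1-x_1)(1-x_2)}+(x_1\leftrightarrow x_2)\right].
\end{equation}
This is Eq.~(3) of Ref.~\cite{datta}, apart from an apparent sign misprint in the first fraction of the preprint version. We do not agree with Eq.~(14) of Ref.~\cite{yd}. That expression has no photon exchange, and its dependence on the Higgs-stau coupling disappears as $m_e\to0$.

\head{III. DEPENDENCE ON THE \emph{CP} VIOLATING PHASE}

\head{A. The lightest Higgs boson}

Take $n=1$ and $\epsilon=0$. The last term of Eq.~(\ref{J}) vanishes, and the stau coupling is $G^h$. By Eqs.~(\ref{theta}) and (\ref{Gh}), the amplitude is then fixed by $m_1$, $m_2$, $\theta$, $\tan\beta$ and $M_1$. For any given $|A_\tau|<|X|$ and any $\varphi$, there is a value of $|\mu|$ which reproduces $|X|$. All values of $\varphi$ are thus compatible with the same fully differential cross section. If $|A_\tau|$ and $|\mu|$ are known from elsewhere, $|X|$ gives $\cos\varphi$, but this information is already in the stau mass matrix.

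For $\epsilon\neq0$ the phase does enter. The following bound covers all distributions and asymmetries at once.

\medskip\noindent\textbf{Result 1.} \emph{Consider two parameter points with the same masses, widths, $\theta$, $\tan\beta$ and $O$. Let their phases $\chi$ be arbitrary, and let both have $w\le w_0$. Give them equal prior probability. Any test based on the number and the production momenta of $h^0\st_1^+\st_1^-$ events, at integrated luminosity $L$, selects the correct point with probability}
\begin{equation}\label{bound}
p\le\frac12+\sqrt{L\overline\sigma}\,,\qquad
\overline\sigma=\frac{\alpha_{\rm em}^2\,\epsilon^2w_0^2}{6\pi s}\sum_\lambda f_\lambda B_\lambda^2\,,
\end{equation}
\emph{where}
\begin{equation}
\begin{gathered}
B_\lambda=|T_{11}|\sqrt{I_1}+\frac{|\zeta_\lambda|}{4}\sin2\theta\,\big(\sqrt{I_2}+\sqrt{I_H}\big)\,,\\
I_j=\int_{(m_1+M_1)^2}^{s}\frac{dx}{|x-m_j^2|^2}\,,\qquad
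I_H=\max_{l=2,3}\int_0^s\frac{dx}{|x-M_l^2|^2}\,.
\end{gathered}
\end{equation}

To prove this, write $J=J_0+\delta J$, where $\delta J$ is the part proportional to $w$. The part $J_0$ is common to the two points. We estimate $\delta J$ in the norm $\|J\|^2=\int|\mathbf J|^2dE_1dE_2$. Here $dE_1dE_2=ds_1ds_2/(4s)=ds_1dP^2/(4s)$, each invariant lies in $[0,s]$, and each three-momentum is at most $\sqrt s/2$.

The $w$-dependent part of $G^1$ is $w(O_{1H}+iO_{1A})e^{i\chi}N+{\rm h.c.}$ Its eigenvalues are $\pm\epsilon w$, so its matrix elements are at most $\epsilon w$ in modulus. Each of the two emission terms with an intermediate $\st_j$ therefore has norm at most $\frac12\epsilon w|T_{1j}|\sqrt{sI_j}$.

In the last term of Eq.~(\ref{J}), put $a_l=O_{1H}O_{lA}-O_{1A}O_{lH}$. The $w$-dependent part of $G^l_{11}$ is $-w\sin2\theta\,b_l$, with $b_l=O_{lH}\cos\chi-O_{lA}\sin\chi$. We have $a_1=0$, and orthogonality gives $\sum a_l^2=\epsilon^2$ and $\sum b_l^2=1$. Thus $\sum|a_lb_l|\le\epsilon$, and this term has norm at most $\frac14\epsilon w|\zeta_\lambda|\sin2\theta\sqrt{sI_H}$. Altogether $\|\delta J\|\le\epsilon w_0\sqrt s\,B_\lambda$.

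The events form a Poisson process, with intensity $\nu$ at one point and $\nu'$ at the other. We may regard $\lambda$ as observed, since this can only improve the best test. The square root of the intensity is proportional to the modulus of the amplitude. The triangle inequality and Eq.~(\ref{dalitz}) then give
\begin{equation}
d^2\equiv\int\big(\sqrt\nu-\sqrt{\nu'}\big)^2\le4L\overline\sigma\,.
\end{equation}
Let $\mathcal P$ and $\mathcal P'$ be the probability densities of the whole data set. Summing over the number of events, we find their overlap
\begin{equation}\label{overlap}
\int\sqrt{\mathcal P\mathcal P'}=e^{-\frac12\int(\nu+\nu')}\sum_{m\ge0}\frac1{m!}\Big(\int\sqrt{\nu\nu'}\Big)^m=e^{-d^2/2}\,.
\end{equation}
The best test has $p=\frac12+\frac14\int|\mathcal P-\mathcal P'|$. The Cauchy--Schwarz inequality, used in the standard way \cite{stat}, gives $\frac12\int|\mathcal P-\mathcal P'|\le(1-e^{-d^2})^{1/2}\le d$. This proves Eq.~(\ref{bound}).

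\head{B. The heavy Higgs bosons and the tau spins}

From now on we set $\epsilon=0$. The fields $H$ and $A$ are nearly degenerate, so their amplitudes must be added coherently. By Eq.~(\ref{yuk}), any process in which they turn into a tau pair has an amplitude
\begin{equation}
\overline u(\tau^-)\,(\mathcal J_H+i\gamma_5\mathcal J_A)\,v(\tau^+)\,,\qquad \mathcal J_\pm\equiv \mathcal J_H\pm i\mathcal J_A\,.
\end{equation}
We work in the rest frame of the pair, take the $z$ axis along the $\tau^-$, and neglect $m_\tau$ against the pair mass. In terms of two-component spinors the amplitude is proportional to
\begin{equation}
\omega_-^\dagger(-\mathcal J_H\sigma_z+i\mathcal J_A)\,\omega_+=\omega_-^\dagger\,{\rm diag}(-\mathcal J_-,\mathcal J_+)\,\omega_+\,.
\end{equation}
The tau decays are included by the replacement $\omega_\mp\omega_\mp^\dagger\to\frac12(1\pm\mathbf n^\mp\cdot\boldsymbol\sigma)$. The polarimeter vectors $\mathbf n^\mp$ are unit vectors for fully reconstructed hadronic decays \cite{spin}. For $\tau^\mp\to\pi^\mp\nu$ they are $\pm$ the pion direction in the tau rest frame. The rate is then proportional to
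\begin{equation}\label{W}
\begin{aligned}
&|\mathcal J_-|^2(1+n_z^-)(1-n_z^+)+|\mathcal J_+|^2(1-n_z^-)(1+n_z^+)\\
&\qquad+2n_\perp^-n_\perp^+\,{\rm Re}\big(\mathcal J_-\mathcal J_+^*e^{-i\psi}\big)\,,
\end{aligned}
\end{equation}
where $\psi$ is the azimuth of $\mathbf n^+$ minus that of $\mathbf n^-$. We integrate over the polar angles and over the production variables, and find
\begin{equation}\label{C}
\frac1\sigma\frac{d\sigma}{d\psi}=\frac1{2\pi}\Big[1+\frac{\pi^2}{16}{\rm Re}\big(Ce^{-i\psi}\big)\Big]\,,\qquad
C=\frac{2\int\mathcal J_-\mathcal J_+^*}{\int(|\mathcal J_+|^2+|\mathcal J_-|^2)}=\frac{32}{\pi^2}\langle e^{i\psi}\rangle\,.
\end{equation}
A pure scalar has $C=1$ and a pure pseudoscalar has $C=-1$.

\head{C. Resonant production with arbitrary $H$--$A$ mixing}

Above the $HA$ threshold the last term of Eq.~(\ref{J}) resonates. Since the widths also mix $H$ and $A$, we now use the general complex symmetric mass-squared matrix \cite{mix},
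\begin{equation}
M^2-i\gamma+K\,,\qquad K=\begin{pmatrix}K_1&K_2\\K_2&-K_1\end{pmatrix},\qquad K_\pm=K_1\pm iK_2\,.
\end{equation}
Here $\gamma=M\Gamma$, and $M$ and $\Gamma$ are the mean mass and width. The eigenvalues of $K$ are $\pm\kappa$, where $\kappa^2=K_+K_-$. Both eigenstates decay, so $|{\rm Im}\,\kappa|<\gamma$. No other restriction is placed on $K/\gamma$.

We use the double-pole approximation. Only the doubly resonant diagram is kept, everything except its two Higgs propagators is evaluated at $k^2=P^2=M^2$, and $k^2$ and $P^2$ are integrated over the real line. Away from thresholds this is the leading term for $\gamma,|K_\pm|\ll M^2$. We call the decay on the side opposite to the tau pair the tag. The event weights may depend on the tag, but not on the tau decay angles or on the position within the two peaks.

\medskip\noindent\textbf{Result 2.} \emph{Let $C$ be measured in $\st_1^+\st_1^-\tau^+\tau^-$ events. In events where both Higgs bosons decay to tau pairs, let $\psi$ and $\psi'$ be the angles of the two pairs. Then, for every $K$,}
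\begin{equation}\label{main}
e^{2i\xi}=\frac{\rho\,C^*-C}{|\rho\,C^*-C|}\,,\qquad
\rho=\frac{\langle e^{i(\psi+\psi')}\rangle_{4\tau}}{\langle e^{i(\psi-\psi')}\rangle_{4\tau}}\,.
\end{equation}
\emph{Neither denominator vanishes if $c\ne0$. Moreover}
\begin{equation}\label{rho}
\rho=\frac{K_-K_+^*}{2\gamma^2+{\rm Re}\,\kappa^2}\,,\qquad|\rho|<1\,.
\end{equation}

The proof starts from the antisymmetry of the production vertex. In the $(H,A)$ basis this vertex is proportional to $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $g=(g_H,g_A)^T$ be the decay amplitudes into the tag, and put $z_1=k^2-M^2+i\gamma$ and $z_2=P^2-M^2+i\gamma$. Up to a common factor,
\begin{equation}
(\mathcal J_H,\mathcal J_A)^T=(z_1-K)^{-1}E\,(z_2-K)^{-1}g\,.
\end{equation}
We have $K^2=\kappa^2$ and $EK=-KE$. The right side therefore equals $(f_s+f_aK)Eg$, with
\begin{equation}
f_s=\frac{z_1z_2-\kappa^2}{(z_1^2-\kappa^2)(z_2^2-\kappa^2)}\,,\qquad
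f_a=\frac{z_2-z_1}{(z_1^2-\kappa^2)(z_2^2-\kappa^2)}\,.
\end{equation}
For any vector $u$ write $u_\pm=u_H\pm iu_A$. Then $(Eu)_\pm=\mp iu_\pm$ and $(Ku)_\pm=K_\pm u_\mp$, so that
\begin{equation}\label{Jpm}
\mathcal J_\pm=\mp i\,\big(f_s\,g_\pm-f_a\,K_\pm\,g_\mp\big)\,.
\end{equation}

Next we integrate over $k^2$ and $P^2$. Under their exchange $f_s$ is even and $f_a$ is odd, so $\int f_sf_a^*=0$. Let $S_s=\int|f_s|^2$ and $S_a=\int|f_a|^2$. Because $f_s\pm\kappa f_a=[(z_1\mp\kappa)(z_2\pm\kappa)]^{-1}$, the following integrals factorize and can be done by residues:
\begin{equation}
\begin{aligned}
S_s+|\kappa|^2S_a&=\int|f_s+\kappa f_a|^2=\frac{\pi^2}{\gamma^2-({\rm Im}\,\kappa)^2}\,,\\
S_s-|\kappa|^2S_a&=\int(f_s+\kappa f_a)(f_s-\kappa f_a)^*=\frac{\pi^2}{\gamma^2+({\rm Re}\,\kappa)^2}\,.
\end{aligned}
\end{equation}
It follows that
\begin{equation}
\Lambda\equiv S_s/S_a=2\gamma^2+{\rm Re}\,\kappa^2\,.
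\end{equation}
By continuity this also holds at $\kappa=0$, including the case where $K$ cannot be diagonalized. Since $\Lambda-|\kappa|^2=2[\gamma^2-({\rm Im}\,\kappa)^2]>0$, the number $K_-K_+^*/\Lambda$ has modulus less than one.

Now let the tag be a second tau pair. Its two helicity amplitudes correspond to $g=(1,\pm i)^T$. Denoting this sign by a second index, we find from Eq.~(\ref{Jpm})
\begin{equation}
\mathcal J_{-+}=-\mathcal J_{+-}=2if_s\,,\qquad \mathcal J_{++}=2if_aK_+\,,\qquad \mathcal J_{--}=-2if_aK_-\,.
\end{equation}
We apply Eq.~(\ref{W}) to each pair. With a common positive factor,
\begin{equation}
\begin{aligned}
\langle e^{i(\psi+\psi')}\rangle_{4\tau}&\propto\int\mathcal J_{--}\mathcal J_{++}^*=-4S_aK_-K_+^*\,,\\
\langle e^{i(\psi-\psi')}\rangle_{4\tau}&\propto\int\mathcal J_{-+}\mathcal J_{+-}^*=-4S_s\neq0\,.
\end{aligned}
\end{equation}
The other pairing of the identical taus resonates in a different region of phase space, and does not interfere at this order. This proves Eq.~(\ref{rho}).

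Finally, take any sample of tags, and let $\Omega=\sum g_-g_+^*$ be the sum over the sample with its nonnegative weights. Equation (\ref{Jpm}) gives
\begin{equation}\label{offdiag}
\sum\int\mathcal J_-\mathcal J_+^*=-S_s\,(\Omega+\rho\,\Omega^*)\,.
\end{equation}
Hence $C=-b\,(\Omega+\rho\,\Omega^*)$ for some $b>0$, and
\begin{equation}\label{general}
\rho\,C^*-C=b\,(1-|\rho|^2)\,\Omega\,.
\end{equation}
For the tag $\st_1^+\st_1^-$ we have $g_-=c$ and $g_+=c^*$. Thus $\Omega$ is a positive multiple of $c^2=|c|^2e^{2i\xi}$, which proves Eq.~(\ref{main}).

We note three consequences.

\noindent(a). For $K=0$ we have $C=-e^{2i\xi}$, that is,
\begin{equation}\label{shift}
\frac1\sigma\frac{d\sigma}{d\psi}=\frac1{2\pi}\Big[1-\frac{\pi^2}{16}\cos(\psi-2\xi)\Big]\,.
\end{equation}
The \emph{CP}-odd asymmetry between $\sin\psi>0$ and $\sin\psi<0$ is $-(\pi/8)\sin2\xi$. It reaches $39\%$ in magnitude however heavy the Higgs bosons are. An incoherent sum over $H$ and $A$ would give $C=-\cos2\xi$ and miss this asymmetry.

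\noindent(b). By Eq.~(\ref{offdiag}), $\arg(-C)=2\xi+\arg(1+\rho e^{-4i\xi})$. If the four-tau events are not used and mixing is ignored, the error in $\xi$ therefore satisfies
\begin{equation}\label{bias}
|\Delta\xi|\le\frac12\arcsin\frac{|\kappa|^2}{2\gamma^2+{\rm Re}\,\kappa^2}\,,
\end{equation}
with equality for some $\xi$. The error is of second order in the mixing. The argument of the arcsine is the mixing ratio known from neutral mesons \cite{meson}.

\noindent(c). The stau channels are hard to separate \cite{cmz}, but a pure tag is not essential. Let $\st_i^-\st_j^+$ enter with an unknown weight $n_{ij}$. If $Q$ is neglected, Eq.~(\ref{Gpm}) gives $g_-g_+^*=4w^2e^{2i\chi}N_{ij}N_{ji}$, so
\begin{equation}
\Omega=w^2\sin^22\theta\,(n_{11}+n_{22}-n_{12}-n_{21})\,e^{2i\chi}\,.
\end{equation}
By Eq.~(\ref{general}), it is enough that the bracket is nonzero and that its sign is known. A background that is flat in $\psi$ only rescales $C$.

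\head{D. Production off resonance}

Away from $P^2=M^2$, and in particular below the $HA$ threshold, emission from the stau lines must be included.

\medskip\noindent\textbf{Result 3.} \emph{Let $K=0$ and neglect $Q$. Consider $e^+e^-\to(H,A)\,\st_1^+\st_1^-$ with all the diagrams of Eq.~(\ref{J}), followed by $H,A\to\tau^+\tau^-$. For any cuts on the production momenta that are symmetric under $p_1\leftrightarrow p_2$,}
\begin{equation}\label{cont}
C=-\eta\,e^{2i\chi}\,,
\end{equation}
\emph{where $\eta\in[-1,1]$ is real and, at fixed masses, widths and $\theta$, independent of $\chi$.}
\medskip

To see this, let $R(x)$ be the diagonal matrix with entries $1/(x-m_j^2)$. Combining Eq.~(\ref{J}) for $H$ and for $A$, we have $\mathcal J_\pm\propto e_\lambda\cdot J_\pm$, with
\begin{equation}
J_\pm=2p_2\,[G_\pm R(s_1)T]_{11}-2p_1\,[TR(s_2)G_\pm]_{11}\pm\frac{\zeta_\lambda k\,(G_\pm)_{11}}{P^2-M^2+i\gamma}\,.
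\end{equation}
For $Q=0$ we can write $e_\lambda\cdot J_\pm=we^{\mp i\chi}F_\pm$, where $F_\pm$ does not depend on $w$ or $\chi$. The matrix $N$ appears in $F_-$, and $N^T$ appears in $F_+$. Since $R$ and $T$ are symmetric, transposition gives $F_-(p_1,p_2)=-F_+(p_2,p_1)$. This remains true when the widths are included.

Split $F_+=F_s+F_a$ into its even and odd parts under $p_1\leftrightarrow p_2$. Then $F_-=-(F_s-F_a)$. The cross terms integrate to zero, and Eq.~(\ref{C}) gives Eq.~(\ref{cont}) with
\begin{equation}
\eta=\frac{\sum_\lambda f_\lambda\int(|F_s|^2-|F_a|^2)}{\sum_\lambda f_\lambda\int(|F_s|^2+|F_a|^2)}\,.
\end{equation}
The resonant term is even and by itself gives $\eta=1$, in agreement with Eq.~(\ref{shift}). The other diagrams change only the real coefficient of $\cos(\psi-2\chi)$.

\head{E. Reconstruction of $A_\tau$ and $\mu$}

We return to resonant production, with general $K$ and $Q$. The modulus of $c$ follows from a ratio of rates, as in Ref.~\cite{cmz}. This ratio is also independent of the mixing. Indeed, Eq.~(\ref{Jpm}) gives
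\begin{equation}
\int\big(|\mathcal J_+|^2+|\mathcal J_-|^2\big)=S_s\Big[|g_+|^2\Big(1+\frac{|K_-|^2}{\Lambda}\Big)+|g_-|^2\Big(1+\frac{|K_+|^2}{\Lambda}\Big)\Big]\,.
\end{equation}
The same expression holds for a $b\overline b$ pair recoiling against the tag. Both the $\st_1^+\st_1^-$ tag and the spin-summed $\tau^+\tau^-$ tag have $\sum|g_+|^2=\sum|g_-|^2$. Thus $K$ cancels in their ratio, which is the ratio of partial widths averaged over $H$ and $A$:
\begin{equation}\label{ratio}
\frac{\sigma(b\overline b\,\st_1^+\st_1^-)}{\sigma(b\overline b\,\tau^+\tau^-)}
=\frac{|c|^2v^2}{4M^2m_\tau^2\tan^2\beta}\sqrt{1-\frac{4m_1^2}{M^2}}\,.
\end{equation}

Suppose that $\tan\beta$, $M$, $m_1$, $m_2$ and $\theta$ are known. Equations (\ref{main}) and (\ref{ratio}) then determine the complex number $c^2$, and Eq.~(\ref{theta}) gives $|X|$. Inverting Eqs.~(\ref{c}) and (\ref{XY}), we obtain
\begin{equation}\label{recon}
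\begin{gathered}
\widehat Y\equiv|Y|e^{i\chi}=\frac{v\,(Q_{11}-c)}{m_\tau\sin2\theta}\,,\qquad
\varphi=\arg\frac{|X|+\widehat Y\tan\beta}{|X|\tan\beta-\widehat Y}\,,\\
|A_\tau|=\cos^2\beta\,\big||X|+\widehat Y\tan\beta\big|\,,\qquad
|\mu|=\cos^2\beta\,\big||X|\tan\beta-\widehat Y\big|\,.
\end{gathered}
\end{equation}

Only the sign of $c$ remains open. The two solutions generically have different $|\mu|$, so the chargino spectrum can distinguish them. In principle the tag $\st_2^+\st_2^-$, if it is kinematically allowed, also does so. It gives $c_2^2$ in the same way, where $c_2=(G_-)_{22}$. Since $N$ is traceless,
\begin{equation}
c+c_2={\rm Tr}\,Q=\frac{4m_\tau^2\tan\beta-m_Z^2\sin2\beta}{v}\,,\qquad
c=\frac{c^2-c_2^2+({\rm Tr}\,Q)^2}{2\,{\rm Tr}\,Q}\,.
\end{equation}
The solution is then unique whenever ${\rm Tr}\,Q\neq0$. This second method requires high precision, because ${\rm Tr}\,Q$ is small.

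\head{IV. NUMERICAL ESTIMATES}

We now insert numbers into the formulas above; no simulation is involved. We use $\alpha_{\rm em}=1/128$, $s_W^2=0.231$, $v=246$ GeV, $M_1=125$ GeV and unpolarized beams, and choose
\begin{equation}
\begin{gathered}
\tan\beta=10\,,\quad M=1.2\ {\rm TeV}\,,\quad m_1=300\ {\rm GeV}\,,\quad\theta=\pi/4\,,\\
|X|=15\ {\rm TeV}\,,\quad|Y|=20\ {\rm TeV}\,.
\end{gathered}
\end{equation}
This corresponds to $|A_\tau|\approx2$ TeV, $|\mu|\approx1.5$ TeV, $m_2=379$ GeV and $w=144$ GeV. Since $Q_{11}=-3.1$ GeV, the angles $\xi$ and $\chi$ differ by at most $0.022$. The point is only an illustration. In particular, we have not imposed the limits from electric dipole moments, which can require cancellations when the phase is large \cite{edm}.

For the lightest Higgs boson we take $\epsilon=2\times10^{-3}$, about twice the tree-level value $m_Z^2|\sin4\beta|/(2M^2)$. Neither stau propagator resonates, so $I_j\le[(m_1+M_1)^2-m_j^2]^{-1}$. At $\sqrt s=1$ TeV we have $I_H\le(M^2-s)^{-1}$, which gives $B_\lambda\le6.0\times10^{-3}$ GeV$^{-1}$ and $\overline\sigma\le2\times10^{-6}$ fb. With the 500 fb$^{-1}$ assumed in Ref.~\cite{yd}, no test between two phases is right more than $54\%$ of the time. At $\sqrt s=3$ TeV we use $I_H\le\pi/(M\Gamma)$ with $\Gamma\ge2$ GeV, and find $\overline\sigma\le2.2\times10^{-6}$ fb. With 5 ab$^{-1}$ the limit is $61\%$.

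For the heavy Higgs bosons at $\sqrt s=3$ TeV,
\begin{equation}
\sigma(HA)=\frac{\pi\alpha_{\rm em}^2}{24s}\,(\zeta_L^2+\zeta_R^2)\Big(1-\frac{4M^2}{s}\Big)^{3/2}\approx0.30\ {\rm fb}\,.
\end{equation}
We take running masses $m_b=2.4$ GeV and $m_t=148$ GeV. The mean partial widths into $\tau^+\tau^-$, $b\overline b$, $t\overline t$ and all stau pairs are then about $0.25$, $1.4$, $0.5$ and $0.57$ GeV. The $\st_1^+\st_1^-$ channel accounts for $0.15$ GeV. Neglecting other modes, $\Gamma\approx2.7$ GeV and $\sigma(\st_1^+\st_1^-\tau^+\tau^-)\approx3\times10^{-3}$ fb. This gives $\mathcal N\approx15$ events in 5 ab$^{-1}$. The tree-level splitting $2\kappa\simeq m_Z^2\sin^22\beta$ gives $|\rho|\approx10^{-3}$. By Eq.~(\ref{bias}), the four-tau correction is needed only if loop effects make the mixing much larger.

To compare the two channels, we set $K=0$ and take the \emph{CP} conjugate points $\xi=\pm\pi/4$, which have equal rates. By Eq.~(\ref{W}), their polarimeter densities relative to the isotropic measure are $a\mp t$, with $a=1-n_z^-n_z^+$ and $t=n_\perp^-n_\perp^+\sin\psi$. We have
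\begin{equation}
\sqrt{a^2-t^2}\le a-\frac{t^2}{2a}\le a-\frac{t^2}{2}\,(1+n_z^-n_z^+)\,,
\end{equation}
and the isotropic average of the right side is $8/9$. The overlap in Eq.~(\ref{overlap}) is therefore at most $e^{-\mathcal N/9}$. The error probability of the best test is $\frac12\int\min(\mathcal P,\mathcal P')$, which is at most half the overlap. Hence
\begin{equation}
p\ge1-\tfrac12\,e^{-\mathcal N/9}\,.
\end{equation}
For this pair of points the heavy channel finds the sign of $\varphi$ with probability at least $90\%$ in 5 ab$^{-1}$, and at least $99.9\%$ in 20 ab$^{-1}$. The corresponding upper limits for the lightest Higgs boson are $61\%$ and $71\%$.

These figures assume an ideal detector and a perfect polarimeter for every tau. Leptonic tau decays, backgrounds and reconstruction losses will weaken the heavy channel, and the event sample is small. A detector study is needed to decide what precision can be reached in practice.

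\head{V. CONCLUSIONS}

We have derived the tree-level amplitude for the production of any neutral Higgs boson with a light stau pair in the \emph{CP} violating MSSM, and have examined what it can reveal about the phase of $A_\tau$. For the lightest Higgs boson in the decoupling limit, the production process contains no information on the phase beyond the stau mass matrix. Near that limit, the luminosity needed to distinguish two phases grows at least as $\epsilon^{-2}$, the other parameters being fixed.

For the heavy Higgs bosons, the phase of the Higgs-stau coupling appears as a shift of the tau azimuthal distribution, which is not suppressed by their mass. In the double-pole approximation, Eq.~(\ref{main}) extracts this phase for any $H$--$A$ mass and width matrix. Equation (\ref{recon}) then gives $|A_\tau|$, $|\mu|$ and $\varphi$, up to a twofold ambiguity that can be resolved by further measurements. The method works with unpolarized $e^+e^-$ beams. Its main limitation is the event rate, and loop corrections to the vertices remain to be included.

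\end{document}
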